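\documentclass[11pt,reqno]{amsproc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}

\title[Approximately axisymmetric Navier-Stokes]{Regularity of approximately axisymmetric solutions to the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Constantin, Ignatova, and Vicol proved that a solution of the 3D Navier-Stokes equations with analytic forcing is regular if (i) its angular mean obeys anisotropic Type~II bounds and (ii) it is exactly axisymmetric on a collapsing core. We replace (i) by a \emph{one-sided bound on the mean radial velocity}, and (ii) by \emph{approximate} symmetry. If the force is analytic uniformly up to the final time, it suffices that the non-axisymmetric part $w$ be exponentially small on the core, with no bound on $w$ elsewhere. If $w$ is of Type~I, it suffices that $w=o((-t)^{-1/2})$ on the core, and analyticity is not needed. An algebraic rate on the core allows $w$ to be logarithmically supercritical. The main ingredient is an a priori estimate for solutions without symmetry: under the one-sided bound, the Type~I constant of the velocity is at most a fixed power of that of $w$.
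\end{abstract}
\maketitle

\section{Introduction}

The singularity announced by OpenAI~\cite{OpenAI} for the smoothly forced 3D Navier-Stokes equations is a collapsing axisymmetric vortex surrounded by non-axisymmetric oscillations; see also Lei and Ren~\cite{LR1,LR2}. Constantin, Ignatova, and Vicol~\cite{CIV} isolated two of its properties. With the singular point placed at $(x,t)=(0,0)$, they read:
\begin{itemize}[leftmargin=2em]
\item[(i)] For some $0<h<1/2$ the angular mean $v$ of the velocity obeys $|\p_r^j\p_z^kv_r|\le C(-t)^{-1/2-j/2-(1/2-h)k}$ for $j+k\le2$, while $v_\theta$ and $v_z$ obey the same bounds multiplied by $(-t)^{-h}$.
\item[(ii)] At each time the velocity is exactly axisymmetric on some ball about the origin.
\end{itemize}
By \cite[Theorem~1.1]{CIV}, these two properties imply regularity if the force is bounded in $C^2$ and is analytic in space, locally uniformly for $t<0$. Ingimarson, Kukavica, and Xu~\cite{IKX} replaced analyticity by rotation invariance of the curl of the force.

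In both theorems the hypotheses force the solution to be axisymmetric everywhere. For solutions which are not, \cite[Remark~2.4]{CIV} requires the non-axisymmetric part to stay bounded in $C^3$, and leaves open whether (ii) can be replaced by a rate of smallness. In this paper we prove regularity for solutions whose non-axisymmetric part need not vanish anywhere and may be unbounded. Of the bounds in (i) we keep only the lower bound on $v_r$.

\subsection{Problem setup}
Let $B(x,\rho)$ be the open ball of center $x$ and radius $\rho$, let $B(\rho)=B(0,\rho)$, and let $\mathcal Q=B(1)\times(-1,0)$. We work in the class of~\cite{CIV}. By a \emph{solution on $\mathcal Q$} we mean a suitable weak solution~\cite{CKN} of
\begin{align}
\p_tu+u\cdot\nabla u-\Delta u+\nabla\pi=f\,,\qquad\div u=0\,,
\label{eq:nse}
\end{align}
which is smooth on compact subsets of $\mathcal Q$ and satisfies
\begin{align}
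u\in L^\infty_tL^2_x\cap L^2_tH^1_x(\mathcal Q)\,,\qquad\pi\in L^{3/2}(\mathcal Q)\,,\qquad M_f:=\sup_{-1<t<0}\|f(t)\|_{C^2(B(1))}<\infty\,.
\label{eq:class}
\end{align}
The point $(0,0)$ is \emph{regular} if $u$ is bounded on $B(\rho)\times(-\rho^2,0)$ for some $\rho>0$. We call the force \emph{rigid} if either $\curl f$ is axisymmetric, or there is $C_f$ such that
\begin{align}
\sup_{-1<t<0}\|\nabla^kf(t)\|_{L^\infty(B(1))}\le C_f^{k+1}k!\qquad\mbox{for all }k\ge0\,.
\label{eq:analytic}
\end{align}
In particular $f=0$ is rigid.

\subsection{Notation}
Throughout, $\tau=-t$ and $\ell=\sqrt{-t}$, and $(r,\theta,z)$ are cylindrical coordinates. With $Q_\varphi$ the rotation by $\varphi$ about the $z$-axis, we set
\[
\mathscr R_\varphi u=Q_\varphi u(Q_\varphi^{-1}\cdot)\,,\qquad v=\mathcal Pu=\frac1{2\pi}\int_0^{2\pi}\mathscr R_\varphi u\,d\varphi\,,\qquad w=u-v\,.
\]
We fix an arbitrary $c\in(0,1)$. The scale-invariant sizes of $w$ on the unit ball and on the core are
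\[
W(t)=\ell\,\|w(t)\|_{L^\infty(B(1))}\,,\qquad W_c(t)=\ell\,\|w(t)\|_{L^\infty(B(c\ell))}\,.
\]

\subsection{Main result}

\begin{theorem}[{\bf Regularity under approximate axisymmetry}]
\label{thm:main}
For every $M_0\ge1$ there is $N<\infty$ with the following property. Let $(u,\pi)$ be a solution on $\mathcal Q$ such that
\begin{align}
v_r\ge-M_0(-t)^{-1/2}\qquad\mbox{on }\mathcal Q\,.
\label{eq:inflow}
\end{align}
Assume that one of the following holds as $t\uparrow0$:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $W=O(1)$ and $W_c=o(1)$;
\item $W=O(|\log\tau|^{1/N})$ and $W_c=O(\tau^\gamma)$ for some $\gamma>0$;
\item $f$ is rigid and $W_c=O(\exp(-\tau^{-N}))$, with no assumption on $W$;
\item $f$ is rigid, and $W=O(\tau^{-h})$ and $W_c=O(\exp(-\tau^{-Nh}))$ for some $h>0$.
\end{enumerate}
Then $(0,0)$ is a regular point.
\end{theorem}

\begin{remark}
We compare the theorem with earlier results and indicate its limits.
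\begin{itemize}[leftmargin=2em]
\item[(1)] Under (ii) and the force assumptions of \cite{CIV} or \cite{IKX} one has $w\equiv0$; see \cite[Section~2.2]{CIV} and \cite[Proposition~1]{IKX}. Case (a) therefore gives both of those theorems with (i) reduced to~\eqref{eq:inflow}. It also contains \cite[Remark~2.4]{CIV}.
\item[(2)] Granting the construction of~\cite{OpenAI}, the bound on $W$ cannot be dropped from (a) or (b), and rigidity cannot be dropped from (c). Moreover, the uniformity in time of~\eqref{eq:analytic} is needed: with the locally uniform analyticity of~\cite{CIV}, \emph{no} rate of smallness can replace (ii). See Appendix~\ref{app}.
\item[(3)] Without the condition on $W_c$, case (a) would exclude all Type~I singularities, including the one announced by Alp\"oge and Buckmaster (see \cite[Section~1.3]{LR1}). Without~\eqref{eq:inflow}, it would settle the axisymmetric regularity problem. We do not remove~\eqref{eq:inflow}, and we do not know whether an algebraic rate suffices in (c).
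\end{itemize}
\end{remark}

\subsection{From the non-axisymmetric part to the full velocity}
Theorem~\ref{thm:main} assumes nothing about $v_\theta$, $v_z$, or the positive part of $v_r$. These are controlled by our second result, in which $w$ need not be small anywhere.

\begin{theorem}[{\bf The non-axisymmetric part controls the velocity}]
\label{thm:apriori}
There is an absolute constant $N_0$ with the following property. For every solution on $\mathcal Q$ satisfying~\eqref{eq:inflow} there is $C<\infty$ such that, whenever $M\ge2$, $t_*\in(-\frac12,0)$, and $W\le M$ on $(-\frac12,t_*]$, we have
\begin{align}
\ell\|u(t)\|_{L^\infty(B(1/2))}+\sup_{\rho\le1/2}\frac1\rho\int_{B(\rho)}|u(t)|^2&\le CM^{N_0}\,,
\label{eq:apriori}\\
\ell\|v_\theta(t)\|_{L^\infty(B(1/2))}&\le CM^2\sqrt{\log M}\,,
\label{eq:apriori:swirl}
\end{align}
for all $t\in(-\frac12,t_*]$. In particular, if $w$ is of Type~I, then so is $u$.
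\end{theorem}

Both theorems rest on an estimate in the whole space, in which a crude bound $K$ for the solution enters only through its logarithm.

\begin{proposition}[{\bf The logarithmic estimate}]
\label{prop:log}
Let $t_*\in(-1,0)$, and let $(u,\pi)$ be a smooth solution of~\eqref{eq:nse} on $\RR^3\times(-\infty,t_*]$ with force $g$, where $u$, $\pi$, and $g$ vanish outside $B(1)\times(-1,t_*]$. Set $G(t)=\|g(t)\|_{C^1}$. Suppose that $M_0\ge1$, $K\ge M\ge2$, and
\begin{align}
v_r\ge-\frac{M_0}\ell\,,\qquad|w|\le\frac M\ell\,,\qquad\int_{-1}^{t_*}G\,dt\le M\,,\qquad|\nabla^ku|\le\Bigl(\frac K\ell\Bigr)^{k+1}\quad(0\le k\le2)\,.
\label{eq:log:hyp}
\end{align}
Then, for all $t\le t_*$,
\[
\ell\|u(t)\|_{L^\infty}+\sup_{\rho>0}\frac1\rho\int_{B(\rho)}|u(t)|^2\le C(M\log K)^n\,,
\]
where $n\ge1$ is an absolute constant and $C$ depends only on $M_0$.
\end{proposition}

We outline the argument. The mean $v$ is driven by the divergence of a stress which is of critical size and is only controlled in $L^\infty$. The circulation $rv_\theta$ then has no maximum principle, and no derivative bounds are available for a zoom as in~\cite{CIV}. Instead we bound the swirl, up to a logarithm, by an entropy argument. Next we estimate the potential vorticity of the meridional mean together with the enstrophy of the rest of the flow; condition~\eqref{eq:inflow} allows weights which decrease in $r$.

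If $A$ denotes the largest scaled energy, these estimates bound the energy flux by $A$ times logarithms, which just fails to close. The gain comes from a second use of~\eqref{eq:inflow}: the stream function is almost monotone in $z$. Its values are therefore controlled by its averages over long tubes, and these averages are almost conserved and are small in the past. This lowers the flux to a power of $A$ less than one.

Once Theorem~\ref{thm:apriori} is known, a Carleman inequality carries the smallness of $w$ from the core to a much larger region. There the maximum principle makes first the circulation, and then the potential vorticity, negligible.

\subsection{Prior results}
Axisymmetric flows without swirl are regular, by Ladyzhenskaya~\cite{Lad} and Ukhovskii and Yudovich~\cite{UY}. With swirl, Type~I singularities were excluded in~\cite{CSYT,CSTY,KNSS,SS}. Zhang~\cite{Zhang} proved regularity under~\eqref{eq:inflow} for the unforced, exactly axisymmetric Cauchy problem, by comparing the circulation with a function of $(r,t)$. Our barrier is an explicit version of that idea. Almost axisymmetric initial data were studied by Liu and Xu~\cite{LiuXu}.

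Several other tools are borrowed. The entropy and moment argument is due to Nash~\cite{Nash}. Energy estimates which couple the potential vorticity with other vorticity components appear in~\cite{CFZ,LZ17}, and the stream function is used as a critical quantity in~\cite{LZ11}. Closing local energy estimates by means of a vorticity bound is familiar from planar flows of infinite energy~\cite{Zelik}. Unique continuation for Stokes systems by Carleman inequalities is developed in~\cite{Fabre,Boulakia,LinWang}, and was first applied to the present problem in~\cite{IKX}; we prove the quantitative form we need. The regular annulus, and the elimination of the circulation before the potential vorticity, follow~\cite{CIV}.

\subsection{Organization of the paper}
Section~\ref{sec:reduction} derives both theorems from Proposition~\ref{prop:log} and from a regularity criterion, Lemma~\ref{lem:criterion}. Sections~\ref{sec:aux} and~\ref{sec:log} prove the proposition, and Section~\ref{sec:criterion} proves the criterion. Only Appendix~\ref{app} relies on~\cite{OpenAI}.

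\section{Reduction to the logarithmic estimate}
\label{sec:reduction}

In this section constants may depend on the given solution on $\mathcal Q$.

\subsection{Localization, and the proof of Theorem~\ref{thm:apriori}}
We use Serrin's interior estimate~\cite{Serrin}, which comes from the vorticity equation and does not involve the pressure. If $|u|\le1/\rho$ on $B(x,\rho)\times(t-\rho^2,t]\subset\mathcal Q$, then
\begin{align}
|\nabla^ku(x,t)|\le C(M_f)\rho^{-1-k}\,,\qquad k\le3\,.
\label{eq:serrin}
\end{align}
Under~\eqref{eq:analytic} the same holds for $k=4$, with a constant depending on $C_f$.

By partial regularity there are $\frac12<\rho_-<\rho_+<1$ and $t_0\in(-\frac12,0)$ such that $u$ is bounded on $\{\rho_-<|x|<\rho_+\}\times(t_0,0)$. This is the first assertion of \cite[Lemma~3.2]{CIV}, whose proof uses no symmetry. After shrinking this set, $u$ is bounded there in $C^3_x$ by~\eqref{eq:serrin}. The equation $-\Delta\pi=\p_iu_j\p_ju_i-\div f$ then gives $\pi\in L^{3/2}_tC^2_x$, and hence $\p_tu\in L^{3/2}_tC^1_x$, on compact subsets of the annulus.

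Fix $\rho_-<\rho_1<\rho_2<\rho_+$ and a cutoff $\chi\in C_c^\infty(B(\rho_2))$ equal to one near $\overline{B(\rho_1)}$. Let $\mathcal B$ be the Bogovskii operator of the shell $\{\rho_1<|x|<\rho_2\}$. It inverts the divergence on functions of mean zero, preserves $C_c^\infty$, and gains one derivative in $W^{k,p}$ for $1<p<\infty$ \cite[Section~III.3]{Galdi}. Let $\vartheta(t)\in[0,1]$ be smooth, zero for $t\le3t_0/4$, and one for $t\ge t_0/2$. Define
\[
\tilde u=\vartheta\bigl(\chi u-\mathcal B(u\cdot\nabla\chi)\bigr)\,,\qquad\tilde\pi=\vartheta\chi\pi\,.
\]
This pair solves~\eqref{eq:nse} on $\RR^3\times(-\infty,0)$ with a force $g$ supported in $B(1)$, and the bounds above give $G=\|g\|_{C^1_x}\in L^{3/2}_t$. We have $\tilde u=\vartheta u$ on $B(\rho_1)$, and $\tilde u$ is bounded in $C^3_x$ outside $B(\rho_-)\times(t_0/4,0)$. In particular $\tilde u$ satisfies~\eqref{eq:inflow} with a larger constant. If $H\ge1$ and $|\tilde u|\le H$ on $\RR^3\times[t-H^{-2},t]$, then
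\begin{align}
|\nabla^k\tilde u(t)|\le CH^{k+1}\quad(k\le3)\,,\qquad|\p_t\tilde u(t)|\le C(H^3+G(t))\,.
\label{eq:crude}
\end{align}
The first bound follows from~\eqref{eq:serrin}. The second follows from the first and from $\p_t\tilde u=\Delta\tilde u-\mathbb P\div(\tilde u\otimes\tilde u)+\mathbb Pg$, where $\mathbb P$ is the Leray projector, since $\|\mathbb P\div F\|_\infty^2\le C\|F\|_\infty\|\nabla^2F\|_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
The number $K_*=M+\sup_{t\le t_*}\ell\|\tilde u(t)\|_\infty$ is finite. By~\eqref{eq:crude}, $\tilde u$ satisfies~\eqref{eq:log:hyp} with $CM$ and $CK_*$ in place of $M$ and $K$. Proposition~\ref{prop:log} gives $K_*\le C(M\log K_*)^n\le CM^nK_*^{1/2}$, so that $K_*\le CM^{2n}$. The proposition now gives~\eqref{eq:apriori} for $\tilde u$, on all of $\RR^3$, with $N_0=2n$, and Lemma~\ref{lem:swirl} gives~\eqref{eq:apriori:swirl}. On $B(1/2)$ we have $u=\tilde u$ for $t\ge t_0/2$, and $u$ is bounded for $-\frac12\le t\le t_0/2$.
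\end{proof}

\subsection{Propagation of smallness}

\begin{lemma}[{\bf Propagation for an elliptic-parabolic pair}]
\label{lem:carleman}
Let $R$ exceed a large absolute constant, let $\eps=\exp(-R^{19})$, and let $I$ be a compact interval with $1/R\le|I|\le1$. Let $d,\varpi$ be smooth fields on $B(1)\times I$ such that $|\nabla^kd|+|\nabla^k\varpi|\le R$ for $k\le2$, $|d(x,t)-d(x,t')|\le R|t-t'|^{1/3}$, and
\[
|\Delta d|+|(\p_t-\Delta)\varpi|\le R\bigl(|d|+|\nabla d|+|\varpi|+|\nabla\varpi|\bigr)+\eps\,.
\]
If $|d|+|\varpi|\le\eps$ on $B(1/R)\times I$, then $|d|\le1/R$ on $B(1-1/R)\times I$.
\end{lemma}

\begin{proof}
Let $s\ge20$ and $\Phi=s/|x|$. We first show that, for $\kappa\in\{0,1\}$ and $F\in C^\infty_c((B(1)\setminus\{0\})\times\RR)$,
\begin{align}
\iint e^{2\Phi}\bigl(s|\nabla F|^2+s^3|F|^2\bigr)\le3\iint e^{2\Phi}|(\kappa\p_t-\Delta)F|^2\,.
\label{eq:carleman}
\end{align}
Put $\tilde F=e^\Phi F$ and $S=-\Delta-|\nabla\Phi|^2$. Since $\Phi$ is harmonic, $e^\Phi(\kappa\p_t-\Delta)F=S\tilde F+(\kappa\p_t+2\nabla\Phi\cdot\nabla)\tilde F$. Twice the inner product of these two terms equals
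\[
4\iint\nabla^2\Phi(\nabla\tilde F,\nabla\tilde F)+\nabla^2\Phi(\nabla\Phi,\nabla\Phi)\tilde F^2\ge\iint-\frac{4s}{|x|^3}|\nabla\tilde F|^2+\frac{8s^3}{|x|^7}\tilde F^2\,.
\]
Expanding $\|S\tilde F-3s|x|^{-3}\tilde F\|_2^2\ge0$ gives
\[
\|S\tilde F\|_2^2\ge\iint\frac{6s}{|x|^3}|\nabla\tilde F|^2-\Bigl(\frac{6s^3}{|x|^7}+\frac{9s^2}{|x|^6}+\frac{18s}{|x|^5}\Bigr)\tilde F^2\,.
\]
The two right sides add up to at least $\iint2s|x|^{-3}|\nabla\tilde F|^2+s^3|x|^{-7}\tilde F^2$, which implies~\eqref{eq:carleman}.

Now take $s=R^{17}$. Let $\chi$ be a cutoff supported in $\{\frac1{4R}<|x|<1\}$ and equal to one on $\{\frac1{2R}\le|x|\le1-\frac1{4R}\}$. On its support $e^\Phi\le e^{4sR}$. Let $\zeta_0\in[0,1]$ be a cutoff supported in the interior of $I$ and equal to one at distance at least $R^{-7}$ from $\p I$. Set $\zeta=\zeta_0^{k+1}$ with $k=\lceil8sR\rceil$. Since $\zeta_0^k\le e\zeta+e^{-k}$, we have $|\zeta'|\le CsR^8(\zeta+e^{-8sR})$.

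Apply~\eqref{eq:carleman} to $\chi\zeta d$ with $\kappa=0$ and to $\chi\zeta\varpi$ with $\kappa=1$, and add. The lower order terms and the term $CsR^8\chi\zeta|\varpi|$ are absorbed, because $R^2\ll s$ and $s^2R^{16}\ll s^3$. On $B(\frac1{2R})$, interpolation gives $|\nabla d|+|\nabla\varpi|\le CR\eps^{1/2}$. The values of $\Phi$ on $\{|x|\le1-\frac1{2R}\}$ exceed those on $\{|x|\ge1-\frac1{4R}\}$ by at least $\frac s{4R}$. Hence the $L^2$ norm of $d$ on $\{\frac1{2R}\le|x|\le1-\frac1{2R}\}\times\{\zeta=1\}$ is at most
\[
CR^{30}\bigl(e^{-s/(4R)}+e^{4sR}\eps^{1/2}\bigr)\le e^{-R}\,.
\]
Over distances $R^{-2}/8$ and times $2R^{-7}$ the field $d$ varies by less than $\frac1{2R}$. A value $|d|>1/R$ at a point with $1/R\le|x|\le1-1/R$ would thus bound this norm from below by a fixed power of $1/R$, which is impossible.
\end{proof}

\begin{corollary}[{\bf Propagation of approximate symmetry}]
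\label{cor:propagation}
Let $R$ be sufficiently large, let $0<\rho\le\rho_1$, and set $H=R^{1/6}/\rho$. Let $I\subset[t_0/2,0)$ be a compact interval with $\rho^2/R\le|I|\le\rho^2$. Suppose that $|\tilde u|\le H$ on $\RR^3\times[\min I-H^{-2},\max I]$, and that $\rho|w|\le\exp(-R^{22})$ on $B(\rho/R)\times I$. Suppose also that either $\rho\le\exp(-R^{22})$, or $f$ is rigid and $\rho\ge e^{-R}$. Then $\rho|w|\le1/R$ on $B((1-1/R)\rho)\times I$.
\end{corollary}

\begin{proof}
Rescale $B(\rho)$ to $B(1)$ by the Navier-Stokes scaling. Fix $\varphi$, and put $d=u-\mathscr R_\varphi u=w-\mathscr R_\varphi w$ and $F=\curl(f-\mathscr R_\varphi f)$. Then
\begin{align}
-\Delta d=\curl\curl d\,,\qquad(\p_t-\Delta)\curl d=F-\curl(u\cdot\nabla d+d\cdot\nabla\mathscr R_\varphi u)\,.
\label{eq:defect}
\end{align}
By~\eqref{eq:crude}, the last term is at most $CR^{1/2}(|d|+|\nabla d|+|\nabla\curl d|)$. The derivative and H\"older bounds of Lemma~\ref{lem:carleman} follow from~\eqref{eq:crude} and $G\in L^{3/2}$. By interpolation, $|\curl d|\le\exp(-R^{21})$ on $B(1/R)$. If $\rho\le\exp(-R^{22})$, then $|F|\le CM_f\rho^4$, and if $\curl f$ is axisymmetric, then $F=0$. In both cases the lemma applies with $\varpi=\curl d$.

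Under~\eqref{eq:analytic}, let $\tilde F(t)=\int_{\min I}^tF\,dt'$. Interpolating with~\eqref{eq:serrin} for $k=4$ and integrating~\eqref{eq:defect} in time, we find $|\tilde F|\le\exp(-R^{22}/5)$ on $B(1/R)$. For each unit vector $\nu$, the function $y\mapsto\tilde F(y\nu/\rho,t)$ is holomorphic and uniformly bounded on a fixed complex neighborhood of $[-1,1]$. In that neighborhood the slit $[-\rho/R,\rho/R]$, seen from any point of $[-1,1]$, has harmonic measure at least $1/(C\log(R/\rho))\ge1/(CR)$. The two constants theorem gives $|\tilde F|\le C\exp(-R^{21}/C)$ on $B(1)$, and interpolation gives $\|\tilde F\|_{C^2(B(1))}\le\exp(-R^{20})$. The lemma now applies with $\varpi=\curl d-\tilde F$.

In all cases $|d|\le1/R$ on $B(1-1/R)$, and $w$ is the average of $d$ over $\varphi$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
The following criterion is proved in Section~\ref{sec:criterion}. The number $\alpha=\alpha(M_0)\in(0,1)$ is defined in~\eqref{eq:barrier}.

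\begin{lemma}[{\bf Smallness of $w$ on a large region implies regularity}]
\label{lem:criterion}
Let $(u,\pi)$ be a solution on $\mathcal Q$ satisfying~\eqref{eq:inflow}, and let $K_0$ be sufficiently large in terms of $M_0$ and $M_f$. Suppose that, for $t$ near $0$, the function $K(t)\ge K_0$ is continuous and nondecreasing, $\tau^{\alpha/400}K(t)$ decreases to zero, and the left side of~\eqref{eq:apriori} is at most $K(t)$. Suppose that for all $t_1$ near $0$, with $K=K(t_1)$,
\begin{align}
\ell|w|\le K^{-70}\qquad\mbox{for }|x|\le K^{70}\ell\,,\quad-|t_1|^{1/2}\le t\le t_1\,.
\label{eq:criterion}
\end{align}
Then $(0,0)$ is regular.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $n_1=6n+2$, $h_0=\alpha/(800N_0)$, and $N=\max\{2\cdot10^4N_0,\,133n_1/h_0\}$.

\emph{Cases (a), (b), and (d) with $h\le h_0$.}
Let $m(t)$ be $1$, $(1+|\log\tau|)^{1/N}$, or $\tau^{-h}$, respectively. After rescaling a smaller cylinder to $\mathcal Q$, we may assume that $W\le Cm$ on $(-1,0)$. Put $K(t)=K_0m(t)^{N_0}$, with $K_0$ large. By Theorem~\ref{thm:apriori} and its proof, $K(t)$ bounds both $\ell\|\tilde u(t)\|_\infty$ and the left side of~\eqref{eq:apriori}. The growth conditions of Lemma~\ref{lem:criterion} hold, so it remains to check~\eqref{eq:criterion}.

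Let $K=K(t_1)$ and $-|t_1|^{1/2}\le t\le t_1$. We apply Corollary~\ref{cor:propagation} with $R=K^{450}$, $\rho=2K^{70}\ell(t)$, and $I=[2t,t]$. Here $H=K^5/(2\ell)\ge K/\ell$ and $\rho/R\le c\ell$. The smallness hypothesis follows from
\[
2K^{70}\sup\bigl\{W_c(t'):-2|t_1|^{1/2}\le t'<0\bigr\}\le\exp(-K^{9900})\,.
\]
This holds for $t_1$ near $0$ in each of the three cases, because $N/2>9900N_0$. In cases (a) and (b) we have $\rho\le\exp(-K^{9900})$, and in case (d) we have $e^{-R}\le\rho\le\rho_1$, again for $t_1$ near $0$. The corollary gives~\eqref{eq:criterion}.

\emph{Case (c), and case (d) with $h>h_0$.}
Now $W_c=O(\exp(-\tau^{-133n_1}))$. We show that $|w(t)|\le1$ on $B(\rho_-)$ for all $t$ near $0$. Case (a), applied on a smaller cylinder, then finishes the proof.

Fix $t$ near $0$ and $\tau=-t$. Since $\nabla\tilde u\in L^2_{x,t}$, the function $y=\|\nabla\tilde u\|_2^2$ satisfies $y(t')\le C/\tau$ at some $t'\in[2t,3t/2]$. The inequality $y'\le Cy^3+CGy^{1/2}$ gives $y\le C/\tau$ on $[t',t'+3\tau^3]$. On this interval, Duhamel's formula and $\|\tilde u\|_6\le C\tau^{-1/2}$ yield
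\[
\|\tilde u(s)\|_\infty\le C\tau^{-1/2}(s-t')^{-1/4}+C\tau^{-1/2}\int_{t'}^s(s-s')^{-3/4}\|\tilde u(s')\|_\infty\,ds'\,.
\]
Hence $(s-t')^{1/4}\|\tilde u(s)\|_\infty\le C\tau^{-1/2}$, and so $|\tilde u|\le\tau^{-2}$ on $[t'+\tau^3,t'+3\tau^3]$.

Let $t_j=t'+j\tau^3$ for $j=2,3$, and let $\zeta$ increase smoothly from $0$ to $1$ on $[t_2,t_3]$. The field $\zeta\tilde u$ solves~\eqref{eq:nse} with the force $\zeta g+\zeta'\tilde u+(\zeta^2-\zeta)\tilde u\cdot\nabla\tilde u$. By~\eqref{eq:crude}, this force has norm at most $\tau^{-6}$ in $L^1_tC^1_x$.

Let $H=\tau^{-n_1}$, and let $t_*\in[t_3,t]$ be maximal such that $|\tilde u|\le H$ on $[t_2,t_*]$. Corollary~\ref{cor:propagation} applies with $\rho=\rho_1$, $R=(\rho_1H)^6$, and $I=[t_2,t_*]$, since $R^{22}\le\tau^{-132n_1}$. It gives $|w|\le1$ on $B(\rho_-)\times I$. Since $\tilde u$ is bounded outside $B(\rho_-)$, the field $\zeta\tilde u$ satisfies~\eqref{eq:log:hyp} with $M=\tau^{-6}$ and $K=CH$. Proposition~\ref{prop:log} gives
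\[
\|\tilde u(t_*)\|_\infty\le C\tau^{-1/2}(\tau^{-6}|\log\tau|)^n<H\,.
\]
Therefore $t_*=t$, and $|w(t)|\le1$ on $B(\rho_-)$.
\end{proof}

\section{Identities and auxiliary results}
\label{sec:aux}

\subsection{The meridional mean and the remainder}
Let $\mathcal S$ be the average of a vector field over all rotations and reflections which fix the axis pointwise. We write
\[
b=\mathcal Su=v_re_r+v_ze_z\,,\qquad q=u-b=w+v_\theta e_\theta\,,\qquad\curl b=r\Omega e_\theta\,,\qquad\xi=\curl q\,,\qquad\Gamma=rv_\theta\,.
\]
Both $b$ and $q$ are smooth and divergence free, and $\mathcal Sq=0$. Let $\mathcal L_\pm=\p_t+b\cdot\nabla-\Delta\pm\frac2r\p_r$. Averaging~\eqref{eq:nse} removes the mixed quadratic terms, and gives
\begin{align}
\mathcal L_+\Gamma&=r\bigl(\mathcal P(f-w\cdot\nabla w)\bigr)_\theta\,,\label{eq:Gamma}\\
\mathcal L_-\Omega&=r^{-1}e_\theta\cdot\curl\mathcal S(q\times\xi+f)\,,\label{eq:Omega}\\
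(\p_t+b\cdot\nabla-\Delta)\xi&=\xi\cdot\nabla b+\curl\bigl(q\times\curl b+(1-\mathcal S)(q\times\xi+f)\bigr)\,.\label{eq:xi}
\end{align}
For a smooth field $F$, the function $r^{-1}e_\theta\cdot\curl\mathcal SF$ is smooth, and on a ball centered on the axis it is bounded by $C\sup|\nabla^2F|$. The stream function $\Psi=\int_0^rv_z\,r'dr'$ satisfies
\begin{align}
b=\curl(r^{-1}\Psi e_\theta)\,,\qquad\p_z\Psi=-rv_r\le M_0r/\ell\,.
\label{eq:Psi}
\end{align}

\subsection{A barrier, and the mean swirl}
Define $\phi$ by $\phi(0)=0$ and $\phi'(y)=1+e^{4M_0(8M_0-y)}$, so that $y\le\phi(y)\le\phi'(0)y$. Considering $y\le8M_0$ and $y\ge8M_0$ separately, we find $(\frac y4-2M_0)\phi'-\phi''\ge0$. Therefore
\begin{align}
\Bigl(\frac y2+\frac1y-2M_0\Bigr)\phi'-\phi''\ge\frac y4+\frac1y\ge\frac{1+y}8\ge\alpha\phi\,,\qquad\alpha:=\frac1{8\phi'(0)}\,.
\label{eq:barrier}
\end{align}
With $y=r/\ell$ we have $\tau\mathcal L_+\phi(y)=(\frac y2+\frac1y+\ell v_r)\phi'-\phi''$.

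\begin{lemma}[{\bf The mean swirl}]
\label{lem:swirl}
Under the hypotheses of Proposition~\ref{prop:log}, $\ell|v_\theta|\le C(M_0)M^2\sqrt{\log K}$.
\end{lemma}

\begin{proof}
We have $\mathcal P(w\cdot\nabla w)=\div\mathsf R$ with $|\mathsf R|\le M^2/\tau$. Let $a$ be the bounded vector field which solves $(\p_t+b\cdot\nabla-\Delta)a=\mathcal Pg-\div\mathsf R$ in Cartesian components, with $a(-1)=0$. We claim that
\begin{align}
\ell|a|\le M_1:=CM^2\sqrt{\log K}\,.
\label{eq:a}
\end{align}
The force contributes at most $M$ to $|a|$. We split $\mathsf R$ over the time intervals $[2^{j+1}t,2^jt]$, $j\ge0$. By the maximum principle, it suffices to show that the piece on $[2t,t]$ contributes at most $CM^2\sqrt{\log K}/\ell$ at time $t$; these bounds then form a geometric series.

Rescale so that $\ell=1$, and let $k(x',s)$, $0<s\le1$, be the fundamental solution from $(x',t-s)$ to $(x,t)$. It is a probability density in $x'$, and $\p_sk-b\cdot\nabla k=\Delta k$. Since $\div b=0$, Nash's inequality gives $k\le Cs^{-3/2}$. Since $|b|\le K$, we have $\int|x'-x|^2k\le CK^2s$. Gaussians maximize entropy at fixed second moment, so $\mathsf H(s)=-\int k\log k$ satisfies
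\[
-C\le\mathsf H(s)-\tfrac32\log s\le C\log K\,,\qquad\mathsf H'(s)=\int\frac{|\nabla k|^2}k\ge\|\nabla k\|_1^2\,.
\]
Hence $\int_{s/2}^s\|\nabla k\|_1\le C(s\log K)^{1/2}$, and $\int_0^1\|\nabla k\|_1\le C\sqrt{\log K}$. This proves~\eqref{eq:a}.

The field $a$ is axisymmetric, and $\mathcal L_+(\Gamma-ra_\theta)=-v_ra_\theta$ by~\eqref{eq:Gamma}. Let $\Phi=M_1\phi(r/\ell)$. Then $0\le\p_r\Phi\pm a_\theta\le2\p_r\Phi$, so $v_r(\p_r\Phi\pm a_\theta)\ge-2M_0\p_r\Phi/\ell$. By~\eqref{eq:barrier}, $\mathcal L_+\bigl(\Phi\mp(\Gamma-ra_\theta)\bigr)>0$ for $r>0$. The functions $\Phi\mp(\Gamma-ra_\theta)$ are nonnegative on the axis, outside $B(1)$, and at $t=-1$. The maximum principle gives $|\Gamma-ra_\theta|\le\Phi\le CM_1r/\ell$.
\end{proof}

\subsection{Elliptic estimates}
From now on $B_\rho$ denotes a ball of radius $\rho$ centered at any point of the axis, and $B_{2\rho}$ is concentric with it.

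\begin{lemma}[{\bf Estimates for the meridional mean}]
\label{lem:elliptic}
Suppose that, at some time, $\int_{B_\rho}|b|^2\le A\rho$ for all $B_\rho$. Let $x\in\RR^3$ and $0<\delta\le\rho$, and let $D$ be the set of points of the $(r,z)$ half-plane within distance $\rho$ of $(r_x,z_x)$. Then
\begin{align}
|b(x)|&\le C\Bigl(\log\frac\rho\delta\iint_Dr^2\Omega^2\,dr\,dz\Bigr)^{1/2}+C\delta\|\nabla b\|_\infty+\frac{C\sqrt A}\rho\,,\label{eq:pointwise}\\
\int_{B(x,\rho)}\frac{|\nabla b|^2}{r^2+\delta^2}&\le C\log^2\Bigl(\frac{2\rho}\delta\Bigr)\int_{B(x,2\rho)}\bigl(\Omega^2+\rho^{-4}|b|^2\bigr)\,,\label{eq:divcurl}\\
\int_{B_\rho}|b|^3&\le CA\rho^{1/2}\|\nabla b\|_{L^2(B_{2\rho})}+CA^{3/2}\,.\label{eq:cubic}
\end{align}
\end{lemma}

\begin{proof}
The average of $|b|$ over any ball $B(x,\rho)$ is at most $C\sqrt A/\rho$. Indeed, if $r_x\le4\rho$ the ball lies in some $B_{5\rho}$. Otherwise some $B_{2r_x}$ contains at least $r_x/(C\rho)$ disjoint rotated copies of it.

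On $B(x,\rho)$, the field $b$ differs from the Biot-Savart field of $1_{B(x,\rho)}\curl b$ by a harmonic field. The mean value property gives
\begin{align}
|b(x)|\le C\int_{B(x,\rho)}\frac{|\curl b(y)|}{|x-y|^2}\,dy+\frac C{\rho^3}\int_{B(x,\rho)}|b|\,.
\label{eq:BS}
\end{align}
We have $\int_0^{2\pi}|x-y|^{-2}d\theta_y=2\pi/(d_+d_-)$, where $d_\pm^2=(r_x\pm r_y)^2+(z_x-z_y)^2$. Since $d_+\ge r_y$, the first integral is at most $C\iint_D|r\Omega|/d_-\,dr\,dz$. Splitting at $d_-=\delta$ and using the Cauchy-Schwarz inequality proves~\eqref{eq:pointwise}.

If $r_x\ge4\rho$, then~\eqref{eq:divcurl} follows from the usual local div-curl estimate. Otherwise let $b_1$ be the Biot-Savart field of $1_{B(x,2\rho)}\curl b$, and restrict $\Omega$ to $B(x,2\rho)$. On $B(x,\rho)$ the gradient of the harmonic field $b-b_1$ is at most $C\rho^{-5/2}\|b\|_{L^2(B(x,2\rho))}+C\rho^{-1/2}\|\Omega\|_2$, so this field obeys~\eqref{eq:divcurl}. For $\lambda\ge\delta$ we claim that
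\[
\|\nabla b_1\|_{L^2(r<\lambda)}\le C\lambda\log^{1/2}(2\rho/\delta)\|\Omega\|_2\,.
\]
The vorticity in $\{r<2\lambda\}$ contributes $C\lambda\|\Omega\|_2$. By Young's inequality in $z$, on each vertical line in $\{r<\lambda\}$ the rest contributes an $L^2_z$ norm of at most $C\int_{2\lambda<|y'|<6\rho}|y'|^{-1}\|\Omega(y',\cdot)\|_{L^2_z}dy'$, where $y'\in\RR^2$. The Cauchy-Schwarz inequality proves the claim. Summing over dyadic $\lambda\in[\delta,10\rho]$ proves~\eqref{eq:divcurl}.

For~\eqref{eq:cubic} we argue as Hedberg~\cite{Hedberg}. Let $\mathcal M$ be the maximal function of $1_{B_{2\rho}}|\nabla b|$. On $B_\rho$ we have $|b|\le C\lambda\mathcal M+C\sqrt A/\lambda$ for all $\lambda\le\rho$, hence $|b|^2\le C\sqrt A\mathcal M+CA/\rho^2$. We multiply by $|b|$ and integrate.
\end{proof}

\section{The logarithmic estimate}
\label{sec:log}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
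Let $A_0$ and $C_0$ be large constants depending only on $M_0$. Let $A\ge A_0$ be the least number such that, for all balls $B_\rho$,
\[
\sup_{t\le t_*}\int_{B_\rho}|u|^2+\int_{-\rho^2<t<t_*}\int_{B_\rho}|\nabla u|^2\le A\rho\,.
\]
It is finite, and $b$ obeys the same bound. We set
\[
E=A^{1/4}\,,\qquad\eps=E^{-1/30}\,,\qquad\Lambda=C_0M^2\log(K+A)\,.
\]
By Lemma~\ref{lem:swirl}, $|q|\le\Lambda/\ell$. We write $F_1\la F_2$ if $F_1\le C\Lambda^jF_2$ with $j$ absolute and $C=C(M_0)$. We shall prove that
\begin{align}
A\la1\,,\qquad\ell|u|\la1\,.
\label{eq:goal}
\end{align}
This suffices, since $\Lambda^j\le C(M^2\log K)^jA^{1/2}$. In the momentum equation we replace $g$ by $\mathbb Pg$ and $\pi$ by $p=(-\Delta)^{-1}\p_i\p_j(u_iu_j)$. Note that $\|\mathbb Pg\|_3+\|\mathbb Pg\|_\infty\le CG$.

\emph{Step 1: the potential vorticity.}
We show that
\begin{align}
|u|\la\frac E\ell+\frac r\tau\,,\qquad\int_{B_{2\rho}}|\nabla b|^2\la\frac{\rho^3}{\tau^2}\quad\mbox{if }E\le\frac\rho\ell\le K+A\,.
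\label{eq:step1}
\end{align}
We may assume $t>-1$, so that $\ell\le1$. Let $\beta\ge1$ be the least constant such that $|u|\le\beta(E/\ell+r/\tau)$ for all $t\le t_*$. Fix $z_0\in\RR$ and $\sigma\in[E,K+A]$. With $\langle y\rangle=(1+y^2)^{1/2}$, put
\[
L=16\beta\sigma\,,\quad\lambda=\Lambda^{-6}\ell\,,\quad\delta=K^{-7}\lambda\,,\quad\psi=\exp\Bigl(-\Bigl\langle\frac r{\sigma\ell}\Bigr\rangle-\Bigl\langle\frac{z-z_0}{L\ell}\Bigr\rangle\Bigr)\,,\quad\mu=\frac\psi{r^2+\lambda^2}\,,
\]
\[
X=\int\psi\,\Omega^2\,,\qquad Y=\int\mu|\xi|^2\,,\qquad Z=\int\mu|\nabla\xi|^2\,.
\]
We write $\|\cdot\|_\psi$ and $\|\cdot\|_\mu$ for the weighted $L^2$ norms. The constants $C$ in this step do not depend on $A_0$ or $C_0$.

We first collect the properties of the weights. With $y=r/(\sigma\ell)$, the lower bound on $v_r$ and the bound $|v_z|\le\beta\sigma(1+y)/\ell$ give
\[
\tau(\p_t+b\cdot\nabla)\log\psi\le-\frac{y^2}{2\langle y\rangle}+\frac{M_0}\sigma+\frac{1+y}{16}\le\frac14\,.
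\]
Similarly $(\p_t+b\cdot\nabla)\mu\le C\mu/\lambda^2$ and $|\nabla\mu|\le C\mu/\lambda$. Also $|\nabla\psi|\le2\psi/(\sigma\ell)$ and $|\Delta\psi|+|\p_r\psi|/r\le C\psi/(\sigma^2\tau)$. Since $\log(\sigma\ell/\delta)\le C\Lambda$, we have $\int\mu+\int\psi(r+\delta)^{-2}\le C\Lambda L\ell$.

The definition of $A$ gives $\int\psi|b|^2\le CAL\ell$. We multiply~\eqref{eq:divcurl} by $\psi(x)$ and sum over a cover of $\RR^3$ by balls of radius $\sigma\ell$. As $A\le\sigma^4$, the result is
\begin{align}
\|\nabla b\|_\mu^2\le C\Lambda^2(X+L\tau^{-3/2})\,.
\label{eq:gradb}
\end{align}
We also use the logarithmic Hardy inequality
\begin{align}
\int\frac{\psi|F|^2}{(r+\delta)^2}\le C\Lambda^2\int\psi\,\frac{\kappa^2|\nabla F|^2+|F|^2}{r^2+\kappa^2}\,,\qquad\kappa\in\{\lambda,\ell\}\,.
\label{eq:hardy}
\end{align}
It holds because, in each horizontal plane, the mean of $|F|^2$ over the circle of radius $r\le\kappa$ is at most $C\log(2\kappa/r)$ times the integral of $|\nabla F|^2+\kappa^{-2}|F|^2$ over the disc of radius $\kappa$.

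Now test~\eqref{eq:Omega} with $\psi\Omega$. The term $\frac2r\p_r\Omega$ produces a boundary term on the axis of favorable sign, and we obtain
\[
\frac12X'+\|\nabla\Omega\|_\psi^2\le\Bigl(\frac18+\frac C{\sigma^2}\Bigr)\frac X\tau+\int\psi\Omega\,\frac{e_\theta}r\cdot\curl\mathcal S(q\times\xi+g)\,.
\]
We split the last integral with a cutoff $\chi(r)$ which is zero for $r\le\delta$ and one for $r\ge2\delta$. By~\eqref{eq:log:hyp}, the part with $1-\chi$ is at most
\[
CK^3\ell^{-3}(K^4\ell^{-4}+G)\,\delta L\ell\le C\mathcal N\,,\qquad\mathcal N:=L(\tau^{-5/2}+G\tau^{-3/2})\,.
\]
In the part with $\chi$, the force contributes at most $CG(\Lambda L\ell X)^{1/2}$. In the remaining term we integrate by parts, using $\curl(e_\theta/r)=0$. By~\eqref{eq:hardy}, applied to $\xi$ with $\kappa=\lambda$ and to $\Omega$ with $\kappa=\ell$, this term is at most
\[
\frac\Lambda\ell\int\frac{|\xi|}r|\nabla(\chi\psi\Omega)|\le\frac{C\Lambda^3}\ell(\lambda^2Z+Y)^{1/2}\Bigl(\|\nabla\Omega\|_\psi+\frac{X^{1/2}}\ell\Bigr)\,.
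\]
For $A_0$ large, Young's inequality gives
\begin{align}
X'\le\Bigl(\frac1\tau+\frac GM\Bigr)X+C\Lambda^{-6}Z+\frac{C\Lambda^6}\tau Y+C\Lambda^2\mathcal N\,.
\label{eq:X}
\end{align}

Next we treat $\xi$. Writing one factor $\xi$ as $\curl q$ and integrating by parts, we find
\begin{align}
\bigl\||\xi|^2\bigr\|_\mu\le\frac{C\Lambda}\ell\bigl(Z^{1/2}+\lambda^{-1}Y^{1/2}\bigr)\,,\qquad Y\le C\|q\|_\mu\bigl(Z^{1/2}+\lambda^{-1}Y^{1/2}\bigr)\,.
\label{eq:interp}
\end{align}
Test~\eqref{eq:xi} with $\mu\xi$. We use the first inequality in~\eqref{eq:interp} for the stretching term, and move the curl onto $\mu\xi$ in the two terms containing $q$. Since $\mathcal S$ is a contraction for $\|\cdot\|_\mu$, this yields
\[
\frac12Y'+Z\le C\Bigl(\lambda^{-1}Y^{1/2}+\frac\Lambda\ell\|\nabla b\|_\mu\Bigr)\bigl(Z^{1/2}+\lambda^{-1}Y^{1/2}\bigr)+CG(\Lambda L\ell Y)^{1/2}\,.
\]
By~\eqref{eq:gradb},
\begin{align}
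Y'+Z\le\Bigl(\frac{C\Lambda^{12}}\tau+\frac GM\Bigr)Y+\frac{C\Lambda^4}\tau X+C\Lambda^4\mathcal N\,.
\label{eq:Y}
\end{align}

Let $\mathcal E=X+\Lambda^{-5}Y$. For $C_0$ large, \eqref{eq:X} and~\eqref{eq:Y} give
\[
\mathcal E'+\frac12\Lambda^{-5}Z\le\Bigl(\frac5{4\tau}+\frac GM\Bigr)\mathcal E+\frac{C\Lambda^7}\tau Y+C\Lambda^2\mathcal N\,.
\]
Since $\|q\|_\mu^2\le C\Lambda^3L/\ell$, the second inequality in~\eqref{eq:interp} shows that $C\Lambda^7Y/\tau\le\frac12\Lambda^{-5}Z+C\Lambda^{22}\mathcal N$. We have $\mathcal E(-1)=0$, $\int G\le M$, and $\frac54<\frac32$. Gr\"onwall's inequality therefore gives
\begin{align}
X\la\beta\sigma\tau^{-3/2}\,.
\label{eq:Xbound}
\end{align}

It remains to bound $\beta$. Where $r\ge K\ell$ we have $|u|\le r/\tau$. At any other point $x$, take $\sigma=E+r_x/\ell$ and $z_0=z_x$, and apply~\eqref{eq:pointwise} with the radii $\sigma\ell$ and $\ell/K^2$. By~\eqref{eq:Xbound}, $\iint_Dr^2\Omega^2\,dr\,dz\le C\sigma\ell X\la\beta\sigma^2/\tau$. Since $\sqrt A/\sigma\le\sigma$, we obtain $\ell|u(x)|\la\sqrt\beta\,\sigma$. Thus $\beta\la\sqrt\beta$, that is, $\beta\la1$. Together with~\eqref{eq:gradb} and~\eqref{eq:Xbound}, this proves~\eqref{eq:step1}.

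\emph{Step 2: the stream function.}
We show that
\begin{align}
|\Psi|/r\la\eps E^2\qquad\mbox{for }r\le E^2\ell/\eps\,.
\label{eq:step2}
\end{align}
Fix such a point $(r_0,z_0,t_1)$. We may assume $r_0\le1$, since $\Psi=0$ for $r\ge1$. Define
\[
U(x,T)=E^{-2}r_0\,u(z_0e_z+r_0x,-r_0^2E^{-2}T)\,,\qquad T\ge T_1:=E^2|t_1|/r_0^2\,.
\]
In the time variable $-T$, this field solves~\eqref{eq:nse} with viscosity $E^{-2}$, with pressure $P=(-\Delta)^{-1}\p_i\p_j(U_iU_j)$, and with a force of norm at most $CME^{-2}\la\eps$ in $L^1_TL^\infty_x$. We have $E\sqrt{T_1}\ge\eps$. With $V=\mathcal PU$,
\begin{align}
\int_{B(\rho)}|U|^2\le\rho\,,\quad V_r\ge-\frac{M_0}{E\sqrt T}\,,\quad|U-V|\le\frac M{E\sqrt T}\,,\quad\sup_{r\le1}|U|\la T^{-1/2}+T^{-1}\,.
\label{eq:U}
\end{align}
Let $\hat\Psi$ be the stream function of $V$. We must show that $|\hat\Psi(1,0,T_1)|\la\eps$. If $T_1\ge\eps^{-2}$ this follows from the last bound in~\eqref{eq:U}, so we assume $T_1<\eps^{-2}$. We prove the upper bound; the lower bound follows by reflection in $z$. By~\eqref{eq:Psi},
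\begin{align}
\hat\Psi(r,z,T)\le\hat\Psi(r,z',T)+\frac{M_0(z-z')}{E\sqrt T}\qquad\mbox{for }z'\le z\,,\ r\le1\,.
\label{eq:monotone}
\end{align}

Let $\chi(r)$ be a nonincreasing cutoff, equal to one for $r\le1-\eps^4$ and to zero for $r\ge1$. Fix a probability density $\eta\in C_c^\infty(-2,-1)$, and put $\eta_d=d^{-1}\eta(\cdot/d)$, $\zeta_d=\chi(r)\eta_d(z)$, and
\[
J_d(T)=\frac1{2\pi}\int U_z\zeta_d\,dx=\iint|\chi'(r)|\,\eta_d(z)\,\hat\Psi\,dr\,dz\,.
\]
We use the short length $d_1=\eps^2$ and the long length $d_2=\eps^{-21}$. The force changes $J_d$ by a total amount $\la\eps$. Apart from the force,
\begin{align}
-2\pi J_d'=\int U_zU_r\chi'\eta_d+\int U_z^2\chi\eta_d'+\int P\,\p_z\zeta_d+E^{-2}\int U_z\Delta\zeta_d\,.
\label{eq:J}
\end{align}
The function $\p_z\zeta_d$ is supported in the tube $\{r\le1\}$, along which $|x|^{-3}$ is integrable at infinity. Hence $|\p_i\p_j\Delta^{-1}\p_z\zeta_d|$ is at most $C\|\p_z\zeta_d\|_{C^1}$ everywhere, and at most $Cd\|\p_z\zeta_d\|_\infty|x|^{-3}$ for $|x|\ge4(1+d)$. The first bound in~\eqref{eq:U} gives
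\begin{align}
\Bigl|\int P\,\p_z\zeta_d\Bigr|\le C(1+d)d^{-2}\eps^{-4}\,,\qquad d\in\{d_1,d_2\}\,.
\label{eq:Jp}
\end{align}

We begin with the short average. By~\eqref{eq:monotone} and the Cauchy-Schwarz inequality on the shell $\{1-\eps^4<r<1\}$,
\[
\hat\Psi(1,0,T_1)\le J_{d_1}(T_1)+Cd_1/\eps+C(\eps^4/d_1)^{1/2}\le J_{d_1}(T_1)+C\eps\,.
\]
For $d=d_1$, the first bound in~\eqref{eq:U} and~\eqref{eq:Jp} show that the right side of~\eqref{eq:J} is $O(\eps^{-8})$. With $T_2=\max\{T_1,\eps^9\}$ we thus have $|J_{d_1}(T_1)-J_{d_1}(T_2)|\la\eps$.

At time $T_2$ we pass to the long average. Since $E^{-1}=\eps^{30}$, \eqref{eq:monotone} gives
\[
J_{d_1}(T_2)\le J_{d_2}(T_2)+Cd_2E^{-1}\eps^{-9/2}\le J_{d_2}(T_2)+C\eps\,.
\]
For $T_2\le T\le\eps^{-2}$ and $r\le1$ we have $|U|\la\eps^{-9}$. The one-sided bound and $rV_r=-\p_z\hat\Psi$ give
\[
\int|U_r|\eta_{d_2}\,dz\le\frac{M+2M_0}{E\sqrt T}+\frac1r\int\hat\Psi\,\eta_{d_2}'\,dz\la\eps^{12}\,.
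\]
For $d=d_2$, the first two terms in~\eqref{eq:J} are therefore $\la\eps^3$ in absolute value. So are the last two, by~\eqref{eq:Jp} and $E^{-2}=\eps^{60}$. Hence $|J_{d_2}(T_2)-J_{d_2}(\eps^{-2})|\la\eps$. Finally, $|J_{d_2}(\eps^{-2})|\la\eps$ by~\eqref{eq:U}. Adding these inequalities proves~\eqref{eq:step2}.

\emph{Step 3: the scaled energy.}
We claim that
\begin{align}
\mathcal C:=\sup_{B_\rho}\frac1{\rho^2}\int_{-\rho^2<t<t_*}\int_{B_\rho}|u|^3\la\eps^{1/3}A\,.
\label{eq:step3}
\end{align}
Since $\int_{B_\rho}|q|^3\le C(\Lambda/\ell)^{3/2}A^{3/4}\rho^{3/2}$, the contribution of $q$ is $\la A^{3/4}$. For $b$ we distinguish three ranges of $\sigma=\rho/\ell\ge1$.

If $E\le\sigma\le E^2/(2\eps)$, let $\chi$ be a cutoff between $B_\rho$ and $B_{2\rho}$. By~\eqref{eq:Psi}, \eqref{eq:step1}, and~\eqref{eq:step2},
\[
\int\chi|b|^3=\int\frac\Psi re_\theta\cdot\curl(\chi|b|b)\la\eps E^2\Bigl((A\rho)^{1/2}\frac{\rho^{3/2}}\tau+A\Bigr)\le2\eps A\sigma^2\,.
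\]
If $\sigma\le E$, we use this bound on the larger ball $B_{E\ell}$, together with the pointwise bound in~\eqref{eq:step1}:
\[
\int_{B_\rho}|b|^3\la\min\{\sigma^3E^3,\eps E^6\}\le(\sigma^3E^3)^{2/3}(\eps E^6)^{1/3}=\eps^{1/3}A\sigma^2\,.
\]
Over these two ranges $\rho^{-2}\int\sigma^2dt\le C\log A$, so their contribution is $\la\eps^{1/3}A$. The remaining range is a time interval of length at most $4\eps^2\rho^2/A$. By~\eqref{eq:cubic} and the Cauchy-Schwarz inequality in time, it contributes at most $C\eps A$. This proves~\eqref{eq:step3}.

The Calder\'on-Zygmund inequality and the decay of the gradient of the pressure kernel give, for a suitable $\bar p(t)$,
\[
\int_{B_{2\rho}}|p-\bar p|^{3/2}\le C\sum_{j\ge2}2^{-4j}\int_{B_{2^j\rho}}|u|^3\,.
\]
For $-\rho^2\le t\le t_*$, the local energy equality with a cutoff in $B_{2\rho}\times(-4\rho^2,0]$ therefore yields
\[
\frac1\rho\int_{B_\rho}|u(t)|^2+\frac1\rho\int_{-\rho^2}^t\int_{B_\rho}|\nabla u|^2\le C\bigl(\mathcal C^{2/3}+\mathcal C+M\sqrt A\bigr)\,,
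\]
where we used $\|\mathbb Pg\|_{L^2(B_{2\rho})}\le C\rho^{1/2}G$. For $t<-\rho^2$, \eqref{eq:step1} gives $\rho^{-1}\int_{B_\rho}|u|^2\la\sqrt A$. Altogether $A\la\eps^{1/3}A=A^{1-1/360}$, and so $A\la1$.

\emph{Step 4: the velocity away from the axis.}
Now~\eqref{eq:step1} gives $\ell|u|\la1$ for $r\le4\ell$. Let $(r_0,z_0,t_1)$ be a point with $4\ell(t_1)\le r_0\le1$. Let $\zeta(r,z,t)$ be a cutoff supported in $\{|r-r_0|,|z-z_0|<r_0/2\}\times(2t_1,t_1]$, which at time $t_1$ equals one within distance $r_0/4$ of $(r_0,z_0)$. On its support $|b|\la r_0/\tau$, so that $|\p_t\zeta|+|b\cdot\nabla\zeta|+|\nabla\zeta|^2+|\nabla\zeta|/r\la1/\tau$. Test~\eqref{eq:Omega} with $\zeta^2\Omega$ and integrate by parts in the term containing $q$. Since $|r\Omega|\le C|\nabla b|$, we obtain
\[
\frac d{dt}\|\zeta\Omega\|_2^2\la\frac1{\tau r_0^2}\int_{B_{2r_0}}|\nabla u|^2+Gr_0^{1/2}\|\zeta\Omega\|_2\,.
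\]
Hence $r_0\|\zeta\Omega(t_1)\|_2^2\la A/|t_1|+r_0^2\la1/|t_1|$. By~\eqref{eq:pointwise} with the radii $\ell$ and $\ell/K^2$, we conclude that $\ell|b|\la1$ at the chosen point. This proves~\eqref{eq:goal}.
\end{proof}

\section{The local regularity criterion}
\label{sec:criterion}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Here $C$ depends only on $M_0$ and $M_f$. Fix $t_1$ near $0$, and write $\tau_1=-t_1$ and $K=K(t_1)$, so that $\tau_1^{\alpha/4}\le K^{-100}$. On the region in~\eqref{eq:criterion} we have $\ell\le K^{-100}$, and $|\nabla^ku|\le C(K/\ell)^{k+1}$ for $k\le3$ by~\eqref{eq:serrin}. There the function $\Theta=|x|^2/\tau$ satisfies
\begin{align}
\tau\mathcal L_\pm\Theta\ge\Theta-2K\Theta^{1/2}-10\ge-2K^2\,.
\label{eq:Theta}
\end{align}

We first bound the circulation. With $y=r/\ell$, \eqref{eq:Gamma} and~\eqref{eq:criterion} give $\tau|\mathcal L_+\Gamma|\le CK^{-68}y$. Also $|\Gamma|\le Ky$, so $|\Gamma|\le K^{-69}\Theta$ where $|x|=K^{70}\ell$. By~\eqref{eq:barrier}, \eqref{eq:Theta}, and the maximum principle,
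\[
|\Gamma|\le\Bigl(CK^{-67}+K\bigl(\tau/\tau_1^{1/2}\bigr)^\alpha\Bigr)\phi(y)+K^{-69}\Theta\,.
\]
On $\{|x|\le2K^{14}\ell,\ \tau_1\le\tau\le\tau_1^{3/4}\}$ the right side is at most $CK^{-41}$. Since $v_\theta^2=|\Gamma||v_\theta|/r\le C|\Gamma|K^2/\tau$, we get $\ell|q|\le K^{-19}$ on that set.

We turn to the potential vorticity, on $\{|x|\le K^{14}\ell,\ \tau_1\le\tau\le\tau_1^{3/4}\}$. Interpolating on balls of radius $\ell$ between the bound on $q$ and the bound on its third derivatives gives $|\nabla^2(q\times\xi)|\le CK^{-15}\ell^{-5}$. By~\eqref{eq:Omega}, $|\mathcal L_-\Omega|\le CK^{-15}\ell^{-5}$. Moreover $|\Omega|\le CK^3\ell^{-3}$ and $\p_t\ell^{-3}=\frac32\ell^{-5}$. On axisymmetric functions $\Delta+\frac2r\p_r$ is the Laplacian of $\RR^5$, so the maximum principle holds across the axis and gives
\[
|\Omega|\le C\ell^{-3}\bigl(K^{-15}+K^{-25}\Theta\bigr)+CK^3\tau_1^{-9/8}\,.
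\]
At time $t_1$ we therefore have $\ell^3|\Omega|\le CK^{-15}$ on $B(2K^5\ell)$. By~\eqref{eq:BS} with $\rho=K^5\ell$ and the scaled energy bound, $\ell|b|\le CK^{-9/2}$ on $B(K^5\ell)$. Since $t_1$ was arbitrary,
\begin{align}
\ell|u(x,t)|\le K(t)^{-3}\qquad\mbox{for }|x|\le K(t)^3\ell\mbox{ and all }t\mbox{ near }0\,.
\label{eq:small}
\end{align}

Every small $\rho$ has the form $\rho=K^3\ell(t_1)$ with $K=K(t_1)$. The growth condition gives $K(t)\ge K(\tau_1/\tau)^{1/400}$ for $t\le t_1$, and the reverse inequality for $t\ge t_1$. In particular~\eqref{eq:small} applies on $B(\rho)\times(-\rho^2,t_1)$. After time $t_1$ we use $\int_{B(\rho)}|u|^3\le K(t)^2\rho/\ell$. Thus
\[
\frac1{\rho^2}\int_{-\rho^2}^0\int_{B(\rho)}|u|^3\le C\rho\int_{-\rho^2}^{t_1}\frac{dt}{K(t)^9\ell^3}+\frac1\rho\int_{t_1}^0\frac{K(t)^2}\ell\,dt\le\frac C{K^6}+\frac CK\le\frac C{K_0}\,.
\]
By Gustafson, Kang, and Tsai \cite[Theorem~1.1(i)]{GKT}, a suitable weak solution with bounded force is regular at $(0,0)$ if the upper limit of the left side, as $\rho\to0$, is below an absolute constant; see \cite[Section~3.3]{CIV} for the use of this criterion at the final time. Taking $K_0$ large completes the proof.
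\end{proof}

\appendix
\section{Consequences for the OpenAI construction}
\label{app}

We have not verified the construction of~\cite{OpenAI}, and this appendix is conditional on it. According to \cite[Appendix~A]{CIV}, after a rescaling it is a smooth solution on $\RR^3\times(-1,0)$ with fixed compact support. It satisfies~\eqref{eq:class} in the whole space, obeys (i), and has $W_c\equiv0$ for a suitable $c$. It is singular at $(0,0)$, with $\ell\|v_\theta\|_{L^\infty(B(1/2))}\ge\tau^{-h}/C$ for small $\tau$.

Thus~\eqref{eq:inflow} and $W_c\equiv0$ do not imply regularity for smooth forces. Moreover, \eqref{eq:apriori:swirl} shows that any solution with~\eqref{eq:inflow} and this growth of the swirl satisfies, for small $\tau$,
\[
\sup_{-1/2<t'\le t}W(t')\ge C^{-1}\tau^{-h/2}|\log\tau|^{-1/4}\,.
\]
The power $\tau^{-h/2}$ is the one suggested by the wave amplitudes recorded in \cite[Section~A.5]{CIV}. Lastly, we show that the uniformity in~\eqref{eq:analytic} matters.

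\begin{proposition}[{\bf No rate suffices under locally uniform analyticity}]
Assume that the solution just described exists, and let $\omega\colon(-1,0)\to(0,1]$ be continuous. Then there is a solution on $\mathcal Q$ which obeys (i), has $W_c\le\omega$, and is singular at $(0,0)$, and whose force satisfies~\eqref{eq:analytic} on every compact time interval, with $C_f$ depending on the interval.
\end{proposition}

\begin{proof}
By a partition of unity, choose a smooth $s(t)>0$ with $s+|s'|\le\omega/\bigl(C(1+\|u(t)\|_{C^5})^2\bigr)$, where $C$ is large. The fields $\hat u=e^{s\Delta}u$ and $\hat\pi=e^{s\Delta}\pi$ solve~\eqref{eq:nse} with the force
\[
\hat f=e^{s\Delta}f+s'\Delta\hat u+\div\bigl(\hat u\otimes\hat u-e^{s\Delta}(u\otimes u)\bigr)\,.
\]
By the choice of $s$ we have $\|\hat u-u\|_{C^3}\le\omega/2$ and $\|\hat f\|_{C^2}\le\|f\|_{C^2}+1$. Hence~\eqref{eq:class}, the bounds (i), and the singularity persist, and $W_c\le\omega$. On a compact time interval $s$ is bounded below, so $\hat f$ extends to an entire function of $x$ which is uniformly bounded on each complex strip.
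\end{proof}

\end{document}
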